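\documentclass[12pt, a4paper]{amsart}

\usepackage[english]{babel}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theoremX}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\Div}{\mathrm{Div}_{\mathbb T}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Lie}{Lie}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\P}{\mathbb P}
\newcommand{\cD}{\mathcal D}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cO}{\mathcal O}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}

\begin{document}

\title[Automorphisms of a variety with a torus action]{On orbits of the automorphism group on\\ a complete variety with a torus action}
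\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a complete normal variety with a torus action of arbitrary complexity. We describe the orbits of the automorphism group on $X$ in terms of monoids in the divisor class group and derivations of the Cox ring of the quotient. For toric $X$ this is Bazhov's criterion. The answer is explicit in complexity one, and also whenever the quotient is a projective space or is not uniruled. In particular, we determine when a rational variety of complexity one has finitely many orbits.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a complete normal variety with an effective action of an algebraic torus $\T$. The transcendence degree of the field $F=\Bbbk(X)^{\T}$ is called the \emph{complexity}; toric varieties have complexity zero. A prime $\T$-invariant divisor $D$ is \emph{horizontal} if $\ord_D$ is trivial on $F$, and \emph{vertical} otherwise. In the second case $\ord_D$ restricts to $l_D$ times a valuation of $F$ with value group $\Z$. The sum $P=\sum l_DD$ over all $D$ giving the same valuation is called a \emph{fibre}. A fibre is \emph{critical} if it is not a prime divisor. One may view the fibres as the prime divisors of a normal variety $Y$ with function field $F$, the separated orbit space of \cite{HS}.

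The identity component $\Aut^0(X)$ of the automorphism group is an algebraic group. Let $G$ be its largest connected affine subgroup; for instance, $G=\Aut^0(X)$ if $X$ is rational. For $x\in X$ let $\Gamma(x)\subset\Cl(X)$ be the monoid generated by the classes of the prime invariant divisors not passing through $x$. In the toric case $G$ is known from \cite{Dem,Cox}, and Bazhov \cite{Ba} proved that $Gx=Gx'$ if and only if $\Gamma(x)=\Gamma(x')$. There are related results for affine toric varieties \cite{AB} and for horospherical varieties \cite{BGS,Ga}. Recently Chernov and Rolgin \cite{CR} extended Bazhov's criterion to smooth complete toroidal spherical varieties.

All these papers start from an action with finitely many orbits. For rational varieties of complexity one, the roots of $G$ were found by Arzhantsev, Hausen, Herppich and Liendo \cite{AHHL}; see also \cite{HH} for surfaces and \cite{IS} for vector fields. Finiteness of the number of orbits in the affine case is studied in \cite{GC}. We know of no earlier description of the orbits on complete varieties of positive complexity. There $\Gamma(x)$ does not separate orbits, even on a smooth variety with two orbits. We give such a description with no assumption on the complexity, the singularities or the class group of $X$.

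Let $B$ be the Cox ring of $Y$ and let $g_P\in B$ be the element defining a fibre $P$; the construction is recalled in Section~\ref{prelim}. A nonzero homogeneous element of $B$ is a scalar multiple of a product of elements $g_P$. It \emph{vanishes at} $x$ if one of these fibres passes through $x$. Let $\theta$ be a homogeneous derivation of $B$, and let $I(\theta)$ be the set of critical fibres $P$ with $\theta(g_P)\notin g_PB$. For an effective invariant divisor $H$ on $X$, we call the pair $(\theta,H)$ \emph{admissible} if $[H]$ is the image of $-\deg\theta$ in $\Cl(X)$ and every $P\in I(\theta)$ has a component $D$ with $H\geqslant P-D$.

We say that a prime invariant divisor $D$ is \emph{free at} $x$ in each of the following cases:
\begin{itemize}
\item[(F1)] $x\notin D$;
\item[(F2)] $D$ is horizontal and $[D]\in\Gamma(x)$;
\item[(F3)] $D$ is a component of a critical fibre $P$, and there is an admissible pair $(\theta,H)$ such that $H+D-P$ is effective and avoids $x$, and $\theta(g_P)$ does not vanish at $x$.
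\end{itemize}
Let $\Theta(x)$ be the set of all $\theta$ which occur in an admissible pair $(\theta,H)$ with all components of $H$ free at $x$. Let $\cP(x)$ be the set of fibres $P$ such that $\theta_1\cdots\theta_n(g_P)$ vanishes at $x$ for all $n\geqslant0$ and all $\theta_1,\ldots,\theta_n\in\Theta(x)$.

\begin{theoremX}\label{main}
Let $X$ be a complete normal variety with an effective torus action. A prime invariant divisor contains the orbit $Gx$ if and only if it is not free at $x$ and is either horizontal or a component of a fibre from $\cP(x)$. Two points $x$ and $x'$ lie in the same $G$-orbit if and only if
$$
\Gamma(x)=\Gamma(x'),\qquad \cP(x)=\cP(x'),
$$
and every critical fibre from $\cP(x)$ has the same free components at $x$ and at~$x'$.
\end{theoremX}

A toric variety has no fibres, so Theorem~\ref{main} contains Bazhov's theorem. In general the derivations of $B$ enter as input. Some input from $Y$ is unavoidable, as the product of an arbitrary variety and a toric one shows. In complexity one it can be eliminated. Suppose that $Y=\P^1$. Then every point of $X$ lies either in exactly one fibre or in all of them. With at most two critical fibres $X$ is toric, so we assume that there are at least three.

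\begin{theoremX}\label{one}
Let $X$ be rational of complexity one, with critical fibres $P_1,\ldots,P_r$, $r\geqslant3$.
\begin{itemize}
\item[(a)] A component $D$ of $P_i$ is free at $x$ if and only if either $x\notin D$, or there are $j\neq i$ and components $D_k$ of $P_k$, $k\neq i,j$, such that all $P_k-D_k$ avoid $x$ and
$$
[D]-\sum_{k\neq i,j}[P_k-D_k]\in\Gamma(x).
$$
\item[(b)] Call $P_j$ \emph{active} at $x$ if there are components $D_k$ of $P_k$, $k\neq j$, such that all components of all $P_k-D_k$ are free at $x$ and
\begin{equation}\label{active}
[P_j]-\sum_{k\neq j}[P_k-D_k]\in\Gamma(x).
\end{equation}
Let $\mathcal A(x)$ consist of the active fibres together with the fibre through $x$, if the latter is unique. Then $\cP(x)$ is the set of all fibres if $\mathcal A(x)$ is empty, $\cP(x)=\mathcal A(x)$ if $\mathcal A(x)$ has one element, and $\cP(x)$ is empty otherwise.
\end{itemize}
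\end{theoremX}

The proof in \cite{Ba} joins torus orbits by root subgroups. We study instead the action of the stabilizer of $x$ in $\T$ on the smooth variety $Gx$. Our coordinates follow the description of Cox rings by Hausen and S\"u\ss\ \cite{HS}, and the derivations in Lemma~\ref{list} are modelled on those of \cite{Cox} and \cite{AHHL}.

Theorem~\ref{fibrewise} shows that Bazhov's criterion holds unchanged for points lying on the same vertical divisors. This settles the case where $Y$ is not uniruled, which includes curves of positive genus. Theorem~\ref{linear} makes the answer explicit when $B$ is generated in degree one; this covers the general arrangement varieties of \cite{HHW}. Theorem~\ref{full} passes from $G$ to $\Aut^0(X)$ and $\Aut(X)$, and Theorem~\ref{finite} is a criterion for finiteness of the number of orbits.

Throughout, $\Bbbk$ is an algebraically closed field of characteristic zero.

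\section{Preliminaries}\label{prelim}

{\bf Invariant divisors.}
Let $M$ be the character lattice of $\T$, let $\cD$ be the set of prime invariant divisors, and let $\Div(X)$ be the free abelian group on $\cD$. A divisor passes through, avoids or contains something if its support does. A \emph{semi-invariant} is a nonzero rational function which is a $\T$-eigenvector. Since $X$ is complete, these are exactly the functions with invariant divisor.

Every point of a normal $\T$-variety has an invariant affine neighbourhood \cite{Su}. A dense open subset of $X$ is equivariantly isomorphic to $\T\times Y_0$. Hence there are finitely many horizontal divisors and finitely many critical fibres. We write $\ord_P$ for the valuation of $F$ given by a fibre $P$, so that $\dv\varphi=\sum_P\ord_P(\varphi)P$ for $\varphi\in F^\times$.

In complexity one the fibres correspond to all points of the smooth projective curve $Y$ with function field $F$. Indeed, a nonconstant function with a pole only at a missing point would be regular on $X$.

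For an irreducible subset $S\subset X$ put $\Delta(S)=\{D\in\cD: S\subset D\}$.

\begin{lemma}\label{closure}
Let $S$ and $S'$ be irreducible closed invariant subsets of $X$. Then $S\subset S'$ if and only if $\Delta(S')\subset\Delta(S)$.
\end{lemma}

\begin{proof}
Assume $\Delta(S')\subset\Delta(S)$ and take an invariant affine open set $U$ meeting $S$. Its complement is a union of divisors from $\cD\smallsetminus\Delta(S)$, so $U$ meets $S'$. The ideal of $S'\cap U$ is spanned by semi-invariants. Each of them vanishes on a divisor from $\Delta(S')$, and hence on $S\cap U$. Thus $S\subset S'$. The converse is clear.
\end{proof}

{\bf Cox rings.}
We do not assume finite generation, so we give the construction directly; compare \cite{HS} and \cite[Section~2]{AHHL}. Since $\Bbbk^\times$ is divisible, the group of semi-invariants splits as $\Bbbk^\times\times\Sigma$. For $A=\sum a_DD\in\Div(X)$ write $z^A=\prod z_D^{a_D}$, and put
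$$
\cR=F[z_D^{\pm1}:D\in\cD]\,/\,(\varphi-z^{\dv\varphi}:\varphi\in F\cap\Sigma).
$$
This ring is graded by $K=\Div(X)/\dv F^\times$, and each homogeneous component is one-dimensional over $F$. Every nonzero homogeneous element is uniquely of the form $cz^A$ with $c\in\Bbbk^\times$. We call $A$ its \emph{divisor} and $[A]\in\Cl(X)$ its \emph{class}. The divisor of $\varphi z^A$ is $\dv\varphi+A$.

The Cox ring $R\subset\cR$ of $X$ is the $\Bbbk$-span of all $z^A$ with $A\geqslant0$. A nonzero homogeneous element lies in $R$ if and only if its divisor is effective. Let $\Cl(Y)\subset K$ be the subgroup generated by the fibres. The Cox ring of $Y$ is
$$
B=\bigoplus_{\beta\in\Cl(Y)}R_\beta .
$$
It is spanned by the monomials in the elements $g_P=z^P$, and it depends only on $F$ and the valuations $\ord_P$.

The kernel of $K\to\Cl(X)$ is identified with $M$, by sending the divisor of a semi-invariant to its weight. The rule $s\mapsto z^{\dv s}$, $s\in\Sigma$, identifies the span of all semi-invariants in $\Bbbk(X)$ with $\bigoplus_{m\in M}\cR_m$. Thus the quotient of two homogeneous elements of the same class is a rational function on $X$.

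A homogeneous $f\in R$ \emph{vanishes on} an irreducible set $S$ if $f=0$ or the divisor of $f$ contains $S$. In every degree such elements form a linear subspace. They span a homogeneous ideal $\p(S)$, and a product of homogeneous elements outside $\p(S)$ lies outside $\p(S)$.

\begin{example}\label{ex1}
We shall follow two varieties through the text.
\begin{enumerate}
\item Let $X\subset\P^{n-1}\times\P^n$, $n\geqslant3$, be the smooth hypersurface $a_1b_1+\ldots+a_nb_n=0$, where the coordinates are $a_1,\ldots,a_n$ and $b_0,\ldots,b_n$. The diagonal automorphisms preserving $X$ act with complexity $n-2$, and $Y=\P^{n-2}$. The divisor $\{b_0=0\}$ is horizontal, and the critical fibres are $P_i=\{a_i=0\}+\{b_i=0\}$. We have $\Cl(X)=\Z^2$ and $\Gamma(x)=\Z_{\geqslant0}^2$ for all $x$.
\item Let $X=\{z_1z_2^3+z_3^3+z_4^2=0\}\subset\P(3,1,2,3)$ be the cubic surface with an $E_6$ singularity, see \cite{AHHL}. Here $Y=\P^1$ and $\Cl(X)=\Z$. The divisors $D_i=\{z_i=0\}$ have classes $3,1,2,3$. There are no horizontal divisors, and the critical fibres are $P_1=D_1+3D_2$, $P_2=3D_3$, $P_3=2D_4$.
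\end{enumerate}
\end{example}

{\bf Vector fields and the automorphism group.}
The Lie algebra of $\Aut^0(X)$ is the space of global vector fields \cite{MO}. By the theorems of Chevalley and Rosenlicht, the subgroup $G$ exists, it is normal in $\Aut(X)$, and $\Aut^0(X)=G\cdot Z$, where $Z$ is the identity component of the centre of $\Aut^0(X)$; see \cite[Chapter~1]{BSU}.

There is a finite covering $G'\to G$ such that every line bundle on the smooth locus $X_{\rm reg}$ is $G'$-linearizable \cite[2.4 and 4.6]{KKLV}. In particular, $G$ acts trivially on $\Cl(X)$, and every complete linear system is spanned by invariant divisors. So $\Gamma(x)$ is the set of classes of all effective divisors avoiding $x$. It follows that $\Gamma$ is constant on $G$-orbits, and that for an effective divisor $A$
\begin{equation}\label{gamma}
Gx\not\subset A\quad\Longrightarrow\quad[A]\in\Gamma(x).
\end{equation}

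\begin{definition}
A \emph{weight derivation} is a $K$-homogeneous derivation of $R$ whose degree $m$ lies in $M$.
\end{definition}

A weight derivation $\delta$ extends to the localization $\cR$. It therefore defines a derivation $\xi_\delta$ of $\Bbbk(X)$. Each function $c_D=\delta(z_D)/z_D$ is zero or a semi-invariant of weight $m$ with $\dv c_D\geqslant-D$. For every semi-invariant $s$ we have
\begin{equation}\label{xi}
\xi_\delta(s)=\sum_{D\in\cD}\ord_D(s)\,s\,c_D.
\end{equation}
Conversely, suppose that a derivation $\eta:F\to\cR_m$ and elements $c_D\in\cR_m$ satisfy
\begin{equation}\label{glue}
\eta(\varphi)/\varphi=\sum_{D\in\cD}\ord_D(\varphi)\,c_D\qquad\text{for all }\varphi\in F^\times .
\end{equation}
Then the rules $\delta|_F=\eta$ and $\delta(z_D)=c_Dz_D$ respect the relations of $\cR$. They define a weight derivation provided that all $c_Dz_D$ lie in $R$.

\begin{lemma}\label{lie}
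The fields $\xi_\delta$, where $\delta$ runs over the weight derivations, lie in $\Lie G$ and span it.
\end{lemma}

\begin{proof}
If $s$ is regular on an invariant affine open set, then so is every term of (\ref{xi}). Hence $\xi_\delta$ is a global vector field. Choose an effective invariant divisor $A$ such that $H^0(X,\cO(A))$ defines a map $X\dashrightarrow\P^n$ which is birational onto its image. The operator
$$
s\mapsto z^{-A}\delta(sz^A)=\xi_\delta(s)+s\,\delta(z^A)/z^A
$$
preserves $H^0(X,\cO(A))$. So $\xi_\delta$ is compatible with a linear vector field on $\P^n$. This pair of fields lies in the Lie algebra of the stabilizer in $\Aut^0(X)\times\mathrm{PGL}_{n+1}$ of the closure of the graph. The stabilizer embeds into $\mathrm{PGL}_{n+1}$, so it is affine. Thus $\xi_\delta\in\Lie G$.

Now let $\xi\in\Lie G$ have $\T$-weight $m$, and let $D\in\cD$. By a $G'$-linearization, $\xi$ acts on the sheaf $\cO(D)$ on $X_{\rm reg}$ as $s\mapsto\xi(s)+c_Ds$ for some $c_D\in H^0(X,\cO(D))$. The section $1$ is a weight vector, so $c_D\in\cR_m$. If $t$ is a local equation of $D$, then applying the operator to $1/t$ shows that $c_D-\xi(t)/t$ is regular. Hence for every semi-invariant $s$ the function
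$$
\lambda(\dv s)=\sum_D\ord_D(s)\,c_D-\xi(s)/s
$$
is regular on $X_{\rm reg}$, and so is constant. If $m\neq0$, it is zero. If $m=0$, extend $\lambda$ to a homomorphism $\Div(X)\to\Bbbk$ and replace $c_D$ by $c_D-\lambda(D)$ to make it zero. Now (\ref{glue}) holds for $\eta=\xi|_F$, and the resulting weight derivation satisfies $\xi_\delta=\xi$ by (\ref{xi}).
\end{proof}

\begin{lemma}\label{stable}
Every weight derivation $\delta$ preserves the ideal $\p(Gx)$.
\end{lemma}

\begin{proof}
Let $f\in\p(Gx)$ be homogeneous with $\delta(f)\neq0$. Then $f$ and $\delta(f)$ have the same class. If this class is not in $\Gamma(x)$, apply (\ref{gamma}). Otherwise choose a homogeneous $f_0\in R$ of this class which does not vanish at $x$. All functions in the identity
\begin{equation}\label{leibniz}
\xi_\delta\Bigl(\frac f{f_0}\Bigr)=\frac{\delta(f)}{f_0}-\frac f{f_0}\cdot\frac{\delta(f_0)}{f_0}
\end{equation}
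are regular at $x$. The function $f/f_0$ vanishes on $Gx$ near $x$, and $\xi_\delta$ is tangent to $Gx$. Hence $\delta(f)/f_0$ vanishes on $Gx$ near $x$ as well.
\end{proof}

\section{Main results}

We begin with three families of weight derivations. In each case $\delta(z_D)=0$ for the divisors $D$ that are not mentioned.
\begin{itemize}
\item[(D1)] $\delta(z_D)=a_Dz_D$ for vertical $D$, where $a_D\in\Bbbk$ and $\sum_{D\subset P}l_Da_D=0$ for every fibre $P$.
\item[(D2)] $\delta(z_E)=z^A$ for one horizontal divisor $E$, where $A\geqslant0$ and $[A]=[E]$.
\item[(D3)] Let $(\theta,H)$ be admissible. In every fibre $P$ choose a component $D_P$, in such a way that $H\geqslant P-D_P$ for $P\in I(\theta)$. Put
$$
\delta(z_{D_P})=l_{D_P}^{-1}\,z^{H+D_P-P}\,\theta(g_P).
$$
\end{itemize}
Condition (\ref{glue}) holds with $\eta=0$ in the first two cases and with $\eta=z^H\theta|_F$ in the third. The elements in (D3) lie in $R$, because for $P\notin I(\theta)$ either $D_P=P$ or $g_P$ divides $\theta(g_P)$. Derivations of types (D1) and (D2) annihilate $B$. For type (D3) we have $\delta|_B=z^H\theta$.

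\begin{lemma}\label{list}
Every weight derivation is a linear combination of derivations of types {\rm(D1)--(D3)}.
\end{lemma}

\begin{proof}
Let $\delta$ have degree $m$ and put $c_D=\delta(z_D)/z_D$.

Assume first that $\delta(B)\neq0$. Then $c_D\neq0$ for some vertical $D$, and the horizontal part of $\dv c_D$ is effective. Adding integer multiples of fibres to $\dv c_D$, we obtain an effective divisor $H$ such that $H\not\geqslant P$ for every fibre $P$. A divisor $H+\sum n_PP$ is effective only if all $n_P\geqslant0$. Hence $\delta(B)\subset z^HB$. So $\delta|_B=z^H\theta$ for a homogeneous derivation $\theta$ of $B$, and $-\deg\theta$ maps to $[H]$.

Let $P\in I(\theta)$. The function
$$
\sum_{D\subset P}l_Dc_D=z^H\theta(g_P)/g_P
$$
has the same orders as $H-P$ along the components of $P$. So it has a pole along some component $D$. Only the summand $c_D$ can have a pole there. Write $\dv c_D=H+\sum n_QQ$, where $Q$ runs over the fibres. Then $n_P\leqslant-1$, and $\dv c_D\geqslant-D$ gives $H\geqslant P-D$. Thus $(\theta,H)$ is admissible. After subtracting a derivation of type (D3), we may assume $\delta(B)=0$.

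In this case $\sum_{D\subset P}l_Dc_D=0$ for all $P$. So for vertical $D$ the function $c_D$ has no pole along $D$, and it is therefore constant. These constants define a derivation of type (D1). The remainder involves only the finitely many horizontal variables and is a combination of derivations of type (D2).
\end{proof}

We call $D\in\cD$ \emph{plain at} $x$ if $x\in D$, the divisor $D$ is a component of a fibre $P$, and $P-D$ avoids $x$. The next lemma says that an orbit can be tangent to $D$ at $x$ without lying in $D$ only if $D$ is plain at $x$.

\begin{lemma}\label{transversal}
Let $D\in\cD$ pass through $x$ and not contain $Gx$. If $D$ is not plain at $x$, then $\delta(z_D)$ does not vanish at $x$ for some weight derivation $\delta$.
\end{lemma}

\begin{proof}
By (\ref{gamma}) there is an effective invariant divisor $A$ avoiding $x$ with $[A]=[D]$. Then $t=z_D/z^A$ is a semi-invariant local equation of $D$ at $x$. Let $\T_x$ be the stabilizer of $x$ in $\T$.

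Let $u$ be a semi-invariant which is regular at $x$ and has the same $\T_x$-weight as $t$. We claim that $u$ vanishes on $D$. Every character of $\T/\T_x$ is the weight of a semi-invariant invertible at $x$: lift the corresponding function on $\T x$ to an invariant affine neighbourhood in which $\T x$ is closed. So $\varphi=ue/t$ lies in $F$ for some semi-invariant $e$ invertible at $x$. Suppose that $u$ does not vanish on $D$. Then $\ord_D\varphi=-1$. Hence $D$ is vertical, $l_D=1$, and $\varphi$ has a pole along every component of the fibre of $D$. But $D$ is the only pole of $\varphi$ through $x$. So $D$ is plain at $x$, a contradiction.

The orbit $O=Gx$ is smooth. Choose semi-invariants $u_1,\ldots,u_n$ regular at $x$ such that the functions $p_i=u_i-u_i(x)$ are local parameters of $O$ at $x$. If $u_i(x)\neq0$, then $u_i$ is $\T_x$-invariant. So in all cases $p_i$ is a $\T_x$-eigenvector with the same weight as $u_i$.

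The Taylor series of $t|_O$ in $p_1,\ldots,p_n$ is nonzero, and every monomial $\prod p_i^{k_i}$ occurring in it has the $\T_x$-weight of $t$. By the claim, $\prod u_i^{k_i}$ vanishes on $D$. Hence some $u_i$ vanishes on $D$. Then $t$ divides the local parameter $p_i=u_i$, so the differential of $t|_O$ at $x$ is nonzero.

The values at $x$ of the fields from $\Lie G$ fill the tangent space of $O$. By Lemma~\ref{lie}, $\xi_\delta(t)(x)\neq0$ for some weight derivation $\delta$. It remains to apply (\ref{leibniz}) with $f=z_D$ and $f_0=z^A$.
\end{proof}

\begin{lemma}\label{free}
If $D\in\cD$ is free at $x$, then $Gx\not\subset D$. If $Gx\not\subset D$, then $D$ is free or plain at $x$.
\end{lemma}

\begin{proof}
The first assertion is trivial in case (F1). In cases (F2) and (F3) there is a weight derivation $\delta$ such that $\delta(z_D)$ does not vanish at $x$. Namely, take type (D2) with $A$ avoiding $x$, or type (D3) with $D_P=D$. By Lemma~\ref{stable}, $z_D\notin\p(Gx)$.

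Conversely, let $x\in D$, let $Gx\not\subset D$, and suppose that $D$ is not plain at $x$. If $D$ is horizontal, (F2) holds by (\ref{gamma}). Otherwise $D$ is a component of a critical fibre $P$. By Lemmas \ref{transversal} and \ref{list}, $\delta(z_D)$ does not vanish at $x$ for some $\delta$ of one of the three types. This $\delta$ must be of type (D3) with $D_P=D$. Moreover $P\in I(\theta)$, since otherwise $z_D$ divides $\delta(z_D)$. So $H+D-P$ is effective, and (F3) holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Put $O=Gx$ and $\p=\p(O)$. The main point is the equivalence
\begin{equation}\label{fibres}
P\in\cP(x)\quad\Longleftrightarrow\quad O\subset P.
\end{equation}

Let $(\theta,H)$ be admissible with all components of $H$ free at $x$. By Lemma~\ref{free}, $z^H\notin\p$. For a homogeneous $g\in\p\cap B$, Lemma~\ref{stable} gives $z^H\theta(g)\in\p$, so $\theta(g)\in\p$. Thus $\Theta(x)$ preserves $\p\cap B$. This proves the implication from right to left.

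For the converse, let $\q\subset B$ be spanned by the homogeneous $g$ such that $\theta_1\cdots\theta_n(g)$ vanishes at $x$ for all $n\geqslant0$ and $\theta_i\in\Theta(x)$. By the Leibniz rule $\q$ is an ideal, and it is preserved by $\Theta(x)$. Put
$$
J=\p+\q R\subset\p(x).
$$
Let $\mathcal J\subset\cO_{X,x}$ be the ideal generated by all $f/f_0$, where $f\in J$ and $f_0\in R$ are homogeneous of the same class and $f_0$ does not vanish at $x$. It is a proper ideal generated by semi-invariants, so it is preserved by $\Lie\T$. By (\ref{leibniz}) it is preserved by $\xi_\delta$ whenever $\delta(J)\subset J$.

We claim that the fields from $\Lie G$ which preserve $\mathcal J$ span the tangent space of $O$ at $x$. By Lemma~\ref{stable}, the ideal $J$ is preserved by all derivations of types (D1) and (D2). It is preserved by a derivation of type (D3) if $z^H\in\p$, and also if all components of $H$ are free at $x$. In view of Lemmas \ref{lie} and \ref{list}, it suffices to show that for every other $\delta$ of type (D3) the vector $\xi_\delta(x)$ is tangent to $\T x$.

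For such a $\delta$, the divisor $H$ has a component $D_0$ which is not free at $x$ and does not contain $O$. By Lemma~\ref{free}, $D_0$ is plain at $x$. Consequently, if $Q$ is a fibre with $x\in D_Q$, then $D_0$ is not a component of $Q-D_Q$, and so $z_{D_0}$ divides $\delta(z_{D_Q})$. Thus $\delta(z_D)$ vanishes at $x$ for every $D\in\cD$ through $x$.

Now let $s$ be a semi-invariant which is regular and zero at $x$, and consider the nonzero terms of (\ref{xi}). If $x\notin D$, then $c_D$ is regular at $x$, so $sc_D$ vanishes at $x$. If $x\in D$, then the divisor of $sc_D$ is the sum of $\dv s-D$ and the divisor of $\delta(z_D)$. It is effective near $x$ and passes through $x$. Hence $\xi_\delta(s)(x)=0$. Such functions $s$ generate the ideal of $\T x$ at $x$, and the claim follows.

So the image of $\mathcal J$ in the regular local ring $\cO_{O,x}$ is a proper ideal preserved by fields which span the tangent space. This image is zero: otherwise one of the fields would lower the order of a nonzero element of minimal order. Let $P\in\cP(x)$, so that $g_P\in\q$. If $[P]\notin\Gamma(x)$, then $O\subset P$ by (\ref{gamma}). If $[P]\in\Gamma(x)$, then $\mathcal J$ contains a local equation $g_P/f_0$ of $P$, and again $O\subset P$. This proves (\ref{fibres}).

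By Lemma~\ref{free}, a horizontal divisor contains $O$ exactly when it is not free at $x$. Let $D$ be a component of a fibre $P$. If $O\subset D$, then $D$ is not free at $x$ and $P\in\cP(x)$. Conversely, suppose that $D$ is not free at $x$, that $P\in\cP(x)$, and that $O\not\subset D$. Then $D$ is plain at $x$, so it is the only component of $P$ through $x$. Since $O\subset P$ and $O$ is irreducible, we get $O\subset D$, a contradiction. This proves the first assertion.

If $Gx=Gx'$, the three conditions of the theorem follow from the invariance of $\Gamma$, from (\ref{fibres}), and from the first assertion. Conversely, they imply $\Delta(Gx)=\Delta(Gx')$. By Lemma~\ref{closure} the two orbits have the same closure, so they coincide.
\end{proof}

Theorem~\ref{main} also gives the closure relation: by Lemma~\ref{closure}, $\overline{Gx}\subset\overline{Gx'}$ if and only if $\Delta(Gx')\subset\Delta(Gx)$.

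\begin{theorem}\label{fibrewise}
If $x$ and $x'$ lie on the same vertical divisors, then $Gx=Gx'$ if and only if $\Gamma(x)=\Gamma(x')$. If $Y$ is not uniruled, then any two points of a $G$-orbit lie on the same vertical divisors.
\end{theorem}

\begin{proof}
Assume that $x$ and $x'$ lie on the same vertical divisors and $\Gamma(x)=\Gamma(x')$. The same homogeneous elements of $B$ vanish at $x$ and at $x'$, and the same horizontal divisors are free. Suppose that (F3) holds at $x$. The horizontal part of $H$ avoids $x$, so it is linearly equivalent to an effective invariant divisor avoiding $x'$. Replacing it by this divisor keeps the pair admissible and gives (F3) at $x'$. By symmetry, the same divisors are free at $x$ and at $x'$. Hence $\Theta(x)=\Theta(x')$ and $\cP(x)=\cP(x')$, and Theorem~\ref{main} applies.

The group $G$ is generated by subgroups isomorphic to $\mathbb G_a$ or $\mathbb G_m$. If one of them moves an element of $F$, the images of its general orbits are rational curves covering a dense subset of $Y$. So if $Y$ is not uniruled, $G$ fixes every $\varphi\in F$. Being connected, it preserves every component of $\dv\varphi$, and hence every vertical divisor.
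\end{proof}

Assume now that $\Cl(Y)=\Z$ and that $B$ is generated by $B_1$. This holds, for example, if $Y$ is a projective space, with arbitrary critical fibres. Then $\widehat Y=\mathrm{Spec}\,B$ is a cone in $B_1^*$. We use the following notation:
\begin{itemize}
\item $\mu\in\Cl(X)$ is the class of the elements of $B_1$;
\item $V=\{v\in B_1^*:\widehat Y+\Bbbk v=\widehat Y\}$ is the vertex of the cone;
\item $I(v)$, for $v\in V$, is the set of critical fibres $P$ with $\partial_vg_P\neq0$;
\item $C\subset\mathrm{GL}(B_1^*)$ is the identity component of the group preserving $\widehat Y$ and the lines $\Bbbk g_P$ for all critical $P$.
\end{itemize}
The ring $B/(\p(x)\cap B)$ is a graded domain whose component of degree one has dimension at most one. So the zero set of $\p(x)\cap B$ is $\Bbbk y$ for some $y\in\widehat Y$, possibly $y=0$.

\begin{theorem}\label{linear}
In this setting, a component $D$ of a critical fibre $P$ is free at $x$ if and only if either $x\notin D$, or there are $v\in V$ with $\partial_vg_P(y)\neq0$ and components $D_Q$ of the fibres $Q\in I(v)\smallsetminus\{P\}$ such that all $Q-D_Q$ avoid $x$ and
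$$
\mu-[P-D]-\sum_{Q\in I(v)\smallsetminus\{P\}}[Q-D_Q]\in\Gamma(x).
$$
Let $W(x)$ be spanned by all $v\in V$ for which there are components $D_Q$ of the fibres $Q\in I(v)$ such that all components of all $Q-D_Q$ are free at $x$ and
$$
\mu-\sum_{Q\in I(v)}[Q-D_Q]\in\Gamma(x).
$$
Let $L(x)$ be the closure of $Cy+W(x)$. Then $\cP(x)=\{P: g_P|_{L(x)}=0\}$, and $\cP(x)=\cP(x')$ if and only if $L(x)=L(x')$.
\end{theorem}

\begin{proof}
Let $(\theta,H)$ be admissible, with $\theta\neq0$ of degree $-d$. Since $B$ is generated by $B_1$, we have $d\leqslant1$. A nonzero effective divisor on $X$ is not principal, so $[H]=d\mu$ gives $d\geqslant0$.

If $d=0$, then $H=0$. Since $P-D\neq0$ for every component $D$ of a critical fibre $P$, admissibility means $I(\theta)=\emptyset$, that is, $\theta\in\Lie C$. For the same reason these pairs do not occur in (F3).

If $d=1$, then $\theta=\partial_v$ with $v\in V$, and $I(\theta)=I(v)$. Admissibility means that $[H]=\mu$ and $H=\sum_{Q\in I(v)}(Q-D_Q)+A$ with $A\geqslant0$. Now (F3) becomes the first condition of the theorem.

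The classes of the divisors free at $x$ generate $\Gamma(x)$, by Lemma~\ref{free} and (\ref{gamma}). Hence the span of $\Theta(x)$ is $\Lie C+\{\partial_v:v\in W(x)\}$. We have $I(cv)=I(v)$ for $c\in C$, so $C$ preserves $W(x)$. Thus this span is the Lie algebra of the connected group $C\ltimes W(x)$ acting on $\widehat Y$. A function vanishes at $y$ together with all its derivatives along this Lie algebra if and only if it vanishes on the orbit $Cy+W(x)$. This gives the formula for $\cP(x)$.

Finally, $C$ contains the scalars, so $L(x)$ is an irreducible cone. Its ideal is homogeneous and prime, and is therefore generated by the elements $g_P$ which it contains.
\end{proof}

If $Y=\P^c$ and the critical fibres include $c+2$ hyperplanes in general position, then $C$ consists of scalars. In this case $L(x)$ is the linear subspace $\Bbbk y+W(x)$.

\begin{proof}[Proof of Theorem~\ref{one}]
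Apply Theorem~\ref{linear} with $\widehat Y=V=\Bbbk^2$. Fibres correspond to lines in $V$, each has class $\mu$, and $L(x)=\Bbbk y+W(x)$. If $y\neq0$, then $\Bbbk y$ is the unique fibre through $x$. If $y=0$, all fibres pass through $x$.

For $v\neq0$ the set $I(v)$ consists of all critical fibres other than $\Bbbk v$. In both conditions of Theorem~\ref{linear} the classes $[Q-D_Q]$ lie in $\Gamma(x)$, so the conditions remain true when one $Q$ is omitted from the sum. Hence it suffices to use the vectors $v$ on the lines $P_j$. This gives (a), and shows that $W(x)$ is spanned by the active lines. So $L(x)$ is spanned by the lines from $\mathcal A(x)$, which is (b).
\end{proof}

\begin{example}\label{ex2}
We find the orbits on the varieties of Example~\ref{ex1}.
\begin{enumerate}
\item Here $V=\{v\in\Bbbk^n:\sum v_i=0\}$ and $\mu=(1,1)$. Some $a_k$ is nonzero at $x$, and the vectors $e_i-e_k$ show that all divisors $\{a_i=0\}$ are free. If $b_k(x)\neq0$ for some $k\geqslant1$, then all $\{b_i=0\}$ are free for the same reason, and $W(x)=V$. Otherwise no $\{b_i=0\}$ with $i\geqslant1$ is free, and $L(x)=0$. So there are two orbits, $\{b_1=\ldots=b_n=0\}$ and its complement, although $\Gamma$ is constant.
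\item The divisors $D_2$ and $D_3$ are free only if they avoid $x$. The divisor $D_4$ is free unless $x\in D_2\cap D_4$, and $D_1$ is free unless $x\in D_1\cap D_4$. Only $P_2$ can be active, and it is active exactly when $x\notin D_2$. So there are four orbits:
$$
X\smallsetminus(D_2\cup D_3),\qquad D_3\smallsetminus D_2,\qquad D_2\smallsetminus D_3,\qquad D_2\cap D_3.
$$
The first two have the same monoid $\Z_{\geqslant0}$. At the point $(0:1:0:0)$ the divisor $D_1$ is not free but does not contain the orbit. So plain divisors cannot be omitted from Lemma~\ref{free}.
\end{enumerate}
\end{example}

We turn to the larger groups. Recall that $Z$ is the identity component of the centre of $\Aut^0(X)$, and that the sets $\Delta(Gx)$ are given by Theorem~\ref{main}. The assumption in part (c) below can always be met by enlarging $\T$.

\begin{theorem}\label{full}
{\rm(a)} The points $x$ and $x'$ lie in the same $\Aut^0(X)$-orbit if and only if an element of $Z$ maps $\Delta(Gx)$ onto $\Delta(Gx')$.

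{\rm(b)} Let the complexity be one and $\Aut^0(X)\neq G$. Then $Y$ is an elliptic curve and there are no critical fibres. The points $x$ and $x'$ lie in the same $\Aut^0(X)$-orbit if and only if the same horizontal divisors are free at $x$ and at $x'$, and the sets of fibres through $x$ and through $x'$ differ by a translation of $Y$.

{\rm(c)} Let $\T$ be a maximal torus of $G$. The points $x$ and $x'$ lie in the same $\Aut(X)$-orbit if and only if $\Delta(Gx)$ is mapped onto $\Delta(Gx')$ by a permutation $\pi$ of $\cD$ with the following properties:
\begin{itemize}
\item $\pi$ maps the group of principal invariant divisors onto itself;
\item there is a $\Bbbk$-automorphism $\sigma$ of $F$ with $\pi(\dv\varphi)=\dv\sigma(\varphi)$ for all $\varphi\in F^\times$;
\item $\pi$ maps the collection $\{\Delta(p):p\in X\}$ onto itself.
\end{itemize}
\end{theorem}

\begin{proof}
An automorphism $\nu$ normalizing $\T$ permutes $\cD$. Since $G$ is normal, $\nu$ maps $\Delta(Gx)$ onto $\Delta(G\nu(x))$. Together with $\Aut^0(X)=G\cdot Z$, this gives (a).

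(b) The connected group $Z$ acts on the curve $Y$ and preserves each horizontal divisor and each critical fibre. The identity component of the kernel of this action preserves every $D\in\cD$. So its elements multiply each semi-invariant by a scalar depending only on the weight, and they lie in $\T$. As $Z$ is not affine, its image in $\Aut(Y)$ is not affine. Hence $Y$ is elliptic and $Z$ acts on it by all translations. In particular, there are no critical fibres. It remains to apply (a) and Theorem~\ref{fibrewise}.

(c) By conjugacy of maximal tori, $\Aut(X)=G\cdot N$, where $N$ is the normalizer of $\T$. An element of $N$ induces a permutation with the listed properties. We have to show that every such permutation $\pi$ comes from $N$.

Take semi-invariants $s_1,\ldots,s_n$ whose weights form a basis of $M$, and choose $s_i'$ with $\dv s_i'=\pi(\dv s_i)$. By the first two properties $\pi$ induces an automorphism of $M$, so the weights of the $s_i'$ form a basis too. Hence $s_i\mapsto s_i'$ extends $\sigma$ to an automorphism of $\Bbbk(X)=F(s_1,\ldots,s_n)$. It normalizes $\T$, and $\dv\sigma(s)=\pi(\dv s)$ for all semi-invariants $s$. Let $\nu$ be the birational map with $\nu^*=\sigma^{-1}$.

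For $p\in X$ choose $p'$ with $\Delta(p')=\pi(\Delta(p))$, and an invariant affine neighbourhood $U$ of $p'$. Then $\nu^*\Bbbk[U]\subset\cO_{X,p}$, so $\nu$ is regular at $p$. The same argument applies to $\nu^{-1}$, and thus $\nu\in N$. The valuations of $\nu(D)$ and $\pi(D)$ agree on semi-invariants. So they have the same centre on an invariant affine open set meeting $\nu(D)$, and $\nu(D)=\pi(D)$.
\end{proof}

\begin{theorem}\label{finite}
Let $X$ be as in Theorem~\ref{one}. Then $\Aut^0(X)$ has finitely many orbits on $X$ if and only if for every point $x$ outside the critical fibres condition {\rm(\ref{active})} holds for some $j$ and some components $D_k$ of $P_k$, $k\neq j$.
\end{theorem}

For such a point, $\Gamma(x)$ is generated by the classes of the components of the critical fibres and of the horizontal divisors avoiding $x$. So there are only finitely many monoids to check.

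\begin{proof}
By Theorem~\ref{full}(b), $\Aut^0(X)=G$. An orbit $Gx$ is determined by $\cP(x)$ and by a subset of the finite set of horizontal divisors and components of critical fibres. By Theorem~\ref{one}, there are infinitely many orbits if and only if infinitely many non-critical fibres $P$ satisfy $\cP(x)=\{P\}$ for some $x$. This equality means that $x$ lies in $P$, lies outside the critical fibres, and has no active fibre. Outside the critical fibres all their components are free. So the condition of the theorem is sufficient.

Suppose that it fails at $x$. Take an invariant affine neighbourhood $U$ of $x$ which misses the critical fibres. The fibres meeting $U$ are reduced and irreducible, and they form an affine open set $Y_U\subset\P^1$. Since $\mathrm{Pic}(Y_U)=0$, there are semi-invariants $\chi^m$, multiplicative in $m\in M$, of order zero along all these fibres. For $\varphi\in F^\times$, the function $\varphi\chi^m$ is regular on $U$ if and only if $\varphi\in\Bbbk[Y_U]$ and $\ord_E\chi^m\geqslant0$ for all horizontal $E$ meeting $U$. Hence $U$ is the product of $Y_U$ and an affine toric variety. Moving $x$ along $Y_U$ does not change the set of horizontal divisors through it, so it does not change $\Gamma(x)$. Thus infinitely many non-critical fibres contain a point of $U$ without active fibres.
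\end{proof}

\begin{example}
Completeness cannot be dropped. On the complement of a $\T$-fixed point in the toric surface $\P^1\times\P^1$ the monoid $\Gamma$ is constant. But automorphisms preserve the union of the two non-complete fibres of the projections.

In complexity one even the root subgroups are insufficient, in contrast with the affine toric case \cite{AB}. Consider $\{a^2b=c^2-1\}\times\mathbb A^1$ over $\mathbb C$, with coordinate $w$ on $\mathbb A^1$ and the two-dimensional torus which scales $a$, $b$, $w$ and fixes $c$. By Danielewski's theorem, see \cite{Fi}, this variety is isomorphic to the homogeneous variety $\{ab=c^2-1\}\times\mathbb A^1$. On the other hand, a homogeneous locally nilpotent derivation either annihilates $a,b,c$, or is a power of $w$ times a locally nilpotent derivation of the surface. In the second case it annihilates $a$ by \cite{ML}. So the torus and all its root subgroups preserve the divisor $\{a=0\}$.
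\end{example}

\end{document}
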